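\documentclass[a4paper,oneside,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[comma,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dto}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\wt}{\widetilde}
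\newcommand{\wh}{\widehat}

\title{Least squares estimation for critical and subcritical\\ multitype Galton--Watson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The limit distribution of the conditional least squares estimator of the offspring and immigration means is determined for multitype Galton--Watson processes whose mean matrix has spectral radius at most one. The number of types is arbitrary, the mean matrix may be reducible or periodic, and the covariance matrices may be singular. Second moments suffice, except that third moments are used for the ergodic part of the population, if there is one. A functional limit theorem for the process is obtained in the same generality. Necessary and sufficient conditions are given for the existence of the estimator and for the consistency of each of its entries.
\end{abstract}

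\section{Introduction}

The standard way to estimate the means of a Galton--Watson process with immigration from its generation sizes is the conditional least squares (CLS) method of \citet{klimko78}. In the subcritical case its analysis rests on ergodicity. \citet{szucs14} established the required ergodic properties for arbitrary subcritical multitype processes and characterized the degeneracy that prevents the estimator from existing. The estimator itself was studied by \citet{nedenyi15}.

The critical case is much less understood. The single-type problem was solved by \citet{wei89}, and a degenerate variant by \citet{ispany03}. \citet{barczy14} and \citet{ikp14} treated two special two-type models; see also \citet{lu26}. \citet{kormendi18} treated the general positively regular two-type process with known immigration mean under eighth moments, which they suspected to be more than necessary. Even the scaling limit of the process is known only for particular mean matrices. \citet{ispany14} and \citet{danka16} found it in the primitive and in the irreducible case. For reducible matrices, \citet{foster78} obtained one-dimensional limits for chains of critical primitive blocks, and functional limits were proved by \citet{barczy23} for two types and by \citet{barczy26} for triangular matrices with unit diagonal.

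Here both problems are solved for every mean matrix of spectral radius at most one. The first theorem gives the scaling limit of the process. The second one extends the existence criterion of \citet{szucs14} to the critical case. The third one, which is the main result, gives the limit distribution of the CLS estimator. The last theorem gives the rate of each entry and decides whether it is consistent.

The main result is the counterpart for branching processes of the theorem of \citet{chan88} on unstable autoregressions. The idea of changing the regressors so that each has a definite order of magnitude comes from that paper and from \citet{sims90}. The new difficulty is that the conditional variance of the noise is random, depends on the process, and grows at different rates in different directions. We deal with it through two integer valued functions on linear functionals, which produce the correct norming in all cases at once.

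\section{Main results}

We consider the $\Z_+^p$-valued process
\[
X_k=\sum_{i=1}^p\sum_{l=1}^{X_{k-1,i}}\xi_i(k,l)+\eta(k),\qquad k=1,2,\dots,
\]
with a deterministic initial state $X_0$. The $\Z_+^p$-valued vectors $\xi_i(k,l)$ and $\eta(k)$ are independent, and they are copies of $\xi_i$ and $\eta$, respectively. Let $M=[E\xi_1,\dots,E\xi_p]^\top$ and $b=E\eta$, and let $\varrho$ denote the spectral radius.

It is convenient to regard the immigrants as the children of a single immortal member of an additional type $0$. We denote the canonical basis of $\R^{p+1}$ by $e_0,\dots,e_p$, use the Euclidean norm, and put
\[
Z_k=\begin{bmatrix}1\\X_k\end{bmatrix},\quad
\zeta_0=\begin{bmatrix}1\\\eta\end{bmatrix},\quad
\zeta_i=\begin{bmatrix}0\\\xi_i\end{bmatrix}\ (i\ge1),\quad
B=\begin{bmatrix}1&0\\b&M^\top\end{bmatrix},\quad V_i=\Cov\zeta_i,\quad z=Z_0.
\]
The vectors $\zeta_i(k,l)$ are defined in the same way, and $\cF_k$ is the $\sigma$-field generated by those of the first $k$ generations. Then $U_k=Z_k-BZ_{k-1}$ is a martingale difference with conditional covariance $\sum_{i=0}^pZ_{k-1,i}V_i$. The CLS estimator of $B$, that is, of $(b,M)$, is
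\[
\wh B_n=\bigg(\sum_{k=1}^nZ_kZ_{k-1}^\top\bigg)\bigg(\sum_{k=1}^nZ_{k-1}Z_{k-1}^\top\bigg)^{-1},
\]
whenever the inverse exists.

Draw an arrow from type $l$ to type $i$ if $B_{i,l}>0$. A strongly connected class of this graph is \textit{critical} if its diagonal block in $B$ has spectral radius 1. In particular, $\{0\}$ is critical. The following is assumed throughout.

\begin{itemize}
\item[(A1)] $\varrho(M)\le1$, every type can be reached from type $0$, and $E\|\zeta_i\|^2<\infty$ for all $i$.
\end{itemize}
The types that cannot be reached from $0$ are those that die out in the terminology of \citet{szucs14}. If they are all absent at time $0$, then they never appear and can be deleted.

Let $\kappa(l,i)$ be the largest number of critical classes met by a path from $l$ to $i$, where paths of length zero are allowed. The \textit{level} of type $i$ is $d_i=\kappa(0,i)-1$. We will see that $Z_{n,i}$ is of order $n^{d_i}$.

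By the Perron--Frobenius theorem there is an integer $h\ge1$ such that $\lambda^h=1$ for every eigenvalue $\lambda$ of $B$ of modulus 1. Let $\Pi$ be the spectral projection belonging to these eigenvalues. The Jordan form gives a unique expansion
\begin{equation}\label{eq:expansion}
B^k=\sum_{j=0}^pk^jC_{j,k}+S_k,\qquad S_k=B^k(I-\Pi),\qquad k\in\Z_+,
\end{equation}
in which $C_{j,k}=\Pi C_{j,k}$ depends on $k$ only modulo $h$. Moreover, $\|S_k\|\le K\alpha^k$ with some $\alpha<1$. Here and below $K$ is a constant whose value may change, and the indices $r,q$ are residues modulo $h$.

For $c\in\R^{p+1}$ define, with $\max\emptyset=-\infty$,
\begin{align}
\mu(c)&=\max\{d_i:V_ic\ne0\},\notag\\
\nu(c)&=\max\Big\{\max\{2j:c^\top C_{j,r}z\ne0\text{ for some }r\},\
\max_{j,r}\big(2j+1+\mu(C_{j,r}^\top c)\big),\ \max_{j\ge0}\mu(S_j^\top c)\Big\}.\label{eq:nu}
\end{align}
Informally, $c^\top U_n$ has size $n^{\mu(c)/2}$ and $c^\top Z_n$ has size $n^{\nu(c)/2}$. The three terms in \eqref{eq:nu} come from the trend, the accumulated noise and the recent noise. The sets $\{\mu\le m\}$ and $\{\nu\le m\}$ are linear subspaces, and Proposition \ref{prop:structure} shows that $\nu(e_i)=2d_i$.

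For $m\ge0$ let $P_m$ be the orthogonal projection onto the orthogonal complement of $\{\mu\le m-1\}$ in $\{\mu\le m\}$. Put
\[
L_n=\sum_{m\ge0}n^{-m/2}P_m,\qquad W_i=P_{d_i}V_iP_{d_i},\qquad
\Sigma(x)=\sum_{i=0}^px_iW_i,\quad x\in\R^{p+1}.
\]
Consider a family $\cM=(\cM_r)_r$ of $h$ c\`adl\`ag paths in $\R^{p+1}$ starting from $0$. For a vector $c$ with $\nu=\nu(c)\ge0$ let
\begin{equation}\label{eq:Phi}
\Phi_r[c](t)=t^{\nu/2}c^\top C_{\nu/2,r}z+
\sum_{0\le j<\nu/2}\sum_q c^\top C_{j,r-q-1}P_{\nu-2j-1}\int_0^t(t-s)^j\,d\cM_q(s),
\end{equation}
where the first term is omitted if $\nu$ is odd. The integrals are defined by integration by parts, so $\Phi_r[c]$ is a continuous function of $\cM$ in the locally uniform topology. Write $\cX_{r,i}=\Phi_r[e_i]$ and $\cX_r=(\cX_{r,0},\dots,\cX_{r,p})^\top$. We call $\cM$ a \textit{solution of the limit equation} if it is a continuous local martingale in some filtration and
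\begin{equation}\label{eq:limit}
\cX_r\ge0,\qquad
\langle\cM_r,\cM_q\rangle(t)=\frac{\delta_{r,q}}h\int_0^t\Sigma(\cX_r(s))\,ds\qquad\text{for all }r,q.
\end{equation}
In other words, $d\cM_r=h^{-1/2}\Sigma(\cX_r)^{1/2}d\mathcal W_r$ with independent standard Wiener processes $\mathcal W_r$.

\begin{theorem}\label{thm:scaling}
Assume (A1). The limit equation has a solution, and it is unique in law. Jointly for $r=0,\dots,h-1$ and for all types with $d_i\ge1$,
\[
\big(n^{-d_i}X_{h\lfloor nt/h\rfloor+r,\,i}\big)_{t\ge0}\dto\big(\cX_{r,i}(t)\big)_{t\ge0}
\]
in the Skorokhod space, and
\begin{equation}\label{eq:X explicit}
\cX_{r,i}(t)=t^{d_i}e_i^\top C_{d_i,r}z+\sum_qe_i^\top C_{d_i-1,r-q-1}P_1\int_0^t(t-s)^{d_i-1}\,d\cM_q(s).
\end{equation}
\end{theorem}

Thus the types of level 1 satisfy a closed system of square root equations, and the higher levels are obtained by repeated integration. For a type of level 0, $\cX_{r,i}$ is a constant, namely its stationary mean.

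The next theorem shows that the only obstacle to the existence of the estimator is the obvious one.

\begin{theorem}\label{thm:existence}
Under (A1) the following statements are equivalent.
\begin{enumerate}
\item[(i)] With probability 1 the matrix $\sum_{k=1}^nZ_kZ_k^\top$ is invertible for all large $n$.
\item[(ii)] No proper affine subspace of $\R^p$ contains all of $X_1,X_2,\dots$ with probability 1.
\item[(iii)] There are no $\lambda\in\mathbb C$ and $c\in\mathbb C^{p+1}\setminus\{0\}$ such that $\lambda c^\top z=0$ and $c^\top\zeta_i=\lambda c_i$ almost surely for $i=0,\dots,p$.
\item[(iv)] $\nu(c)\ge0$ for every $c\ne0$.
\end{enumerate}
\end{theorem}

The case $\lambda=0$ of (iii) is the degeneracy found in Theorem 3 of \citet{szucs14}. The other values of $\lambda$ describe conserved or periodic quantities of critical processes. For the limit distribution we use two more assumptions.

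\begin{itemize}
\item[(A2)] The equivalent statements of Theorem \ref{thm:existence} hold.
\item[(A3)] If some type other than $0$ has level $0$, then $E\|\zeta_i\|^3<\infty$ for all $i\ge0$ with $d_i=0$.
\end{itemize}
For a subcritical process (A3) is the usual third moment condition. It is void if every type can be reached from a critical class of $M$, and in particular if $M$ is critical and irreducible.

Call $c$ \textit{slow} if $\Pi^\top c=c$, and \textit{fast} if $\Pi^\top c=0$. We have $\nu(c)=\max\{\nu(\Pi^\top c),\nu(c-\Pi^\top c)\}$. Hence there is a basis $f_0,\dots,f_p$, consisting of slow vectors followed by fast ones, such that every subspace $\{\nu\le m\}$ is spanned by some of the $f_a$. With $\nu_a=\nu(f_a)$ this means that
\begin{equation}\label{eq:adapted}
\nu\Big(\sum_a\theta_af_a\Big)=\max\{\nu_a:\theta_a\ne0\}.
\end{equation}
Let $T_n$ be the matrix with rows $n^{-\nu_a/2}f_a^\top$. Let $\cY_r$ be the vector with components $\Phi_r[f_a]$ for the slow $f_a$, and let $H_j$ be the matrix with rows $f_a^\top S_jP_{\nu_a}$ for the fast $f_a$. Define
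\[
\Gamma_r=\sum_{j\ge0}H_j\Sigma(\cX_{r-j-1})H_j^\top,\qquad
\Theta_r=\begin{bmatrix}\cY_r\cY_r^\top&0\\0&\Gamma_r\end{bmatrix},\qquad
\cG(t)=\frac1h\sum_r\int_0^t\Theta_r(s)\,ds.
\]

The ergodic part of the population contributes some constants. We will see that the variables $Z_{k,i}$ with $d_i=0$, and $f_a^\top Z_k$ with $f_a$ fast and $\nu_a=0$, converge jointly in distribution as $k\to\infty$. Denote the limits by $\wt Z_i$ and $\wt D_a$, and put $\wt D_a=0$ for the other fast $f_a$. For $d_i=0$ let
\[
g_i=E\big[(\wt Z_i-E\wt Z_i)\wt D\big],\qquad \Psi_i=E\big[(\wt Z_i-E\wt Z_i)\wt D\wt D^\top\big],
\]
and for $d_i\ge1$ let $g_i=0$ and $\Psi_i=0$. Finally, put
\[
\Lambda=\sum_iW_i\otimes g_i,\qquad\Psi=\sum_iW_i\otimes\Psi_i,\qquad\Sigma_0=\sum_{d_i=0}(E\wt Z_i)W_i.
\]
Both $\Lambda$ and $\Psi$ vanish if type $0$ is the only type of level $0$. We write $\Sigma_0^+$ for the Moore--Penrose inverse. In means, covariances and brackets a matrix is identified with the vector of its rows, so that $xy^\top$ corresponds to $x\otimes y$.

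\begin{theorem}\label{thm:cls}
Assume (A1)--(A3). Then $\cG(1)$ is almost surely positive definite, and
\begin{equation}\label{eq:joint}
\bigg(\frac1{\sqrt n}\sum_{k=1}^nL_nU_kZ_{k-1}^\top T_n^\top,\ \frac1n\sum_{k=1}^nT_nZ_{k-1}Z_{k-1}^\top T_n^\top\bigg)\dto\big([\,\cI\ \ \cQ\,],\ \cG(1)\big).
\end{equation}
Consequently,
\[
\sqrt n\,L_n\big(\wh B_n-B\big)T_n^{-1}\dto[\,\cI\ \ \cQ\,]\,\cG(1)^{-1}.
\]
Here $\cM$ solves the limit equation and $\cI=\sum_r\int_0^1d\cM_r\,\cY_r^\top$. Given $\cM$, the matrix $\cQ$ is Gaussian with mean $\Lambda\Sigma_0^+\sum_r\cM_r(1)$ and covariance
\[
\frac1h\sum_r\int_0^1\Sigma(\cX_r)\otimes\Gamma_r\,dt+\Psi-\Lambda\Sigma_0^+\Lambda^\top.
\]
\end{theorem}

The kernel of $L_n$ hides nothing, since $c^\top(\wh B_n-B)=0$ whenever $\mu(c)=-\infty$. In the subcritical case the theorem reduces to the known asymptotic normality.

\begin{remark}\label{rem:known}
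Suppose that some columns of $B$, for example the immigration mean, are known, and only the columns with indices in a set $J$ are estimated. Choose a basis of the span of $\{e_j:j\in J\}$ with property \eqref{eq:adapted}, and form $T_n'$ from it as above. By \eqref{eq:adapted} the matrices $T_n'T_n^{-1}$ converge to some $\Upsilon$. Its rows are independent, because a vanishing combination of them would give a nontrivial combination of new basis vectors of a common order $\nu$ whose order is less than $\nu$. By \eqref{eq:joint}, $\sqrt nL_n$ times the error of the restricted estimator equals $\Delta_nT_n'$, where
\[
\Delta_n\dto[\,\cI\ \ \cQ\,]\Upsilon^\top\big(\Upsilon\cG(1)\Upsilon^\top\big)^{-1}.
\]
In particular, the limit theorems of \citet{kormendi18} for the critical mean matrix, including the degenerate one, hold under second moments.
\end{remark}

To describe single entries, let $\nu^*(y)=\min\{\nu(c):c^\top y\ne0\}$ for $y\in\R^{p+1}\setminus\{0\}$.

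\begin{theorem}\label{thm:rates}
Assume (A1)--(A3), and let $\mu(c)\ge0$ and $y\ne0$. Then
\[
n^{(1+\nu^*(y)-\mu(c))/2}\,c^\top\big(\wh B_n-B\big)y
\]
converges in distribution. The limit is not almost surely constant if $\mu(c)\ge1$ or $V_0c\ne0$. In all cases, $c^\top\wh B_ny$ is a weakly consistent estimator of $c^\top By$ if and only if $\mu(c)\le\nu^*(y)$.
\end{theorem}

Since $\nu^*(e_0)=0$, the CLS estimator of $b_i$ is consistent if and only if every type of positive level has a deterministic number of children of type $i$.

Offspring means can be estimated inconsistently too, without any degeneracy. Let $M$ be upper triangular with $M_{j,j}=1$ and $M_{j,j+1}>0$, let $b_1>0$, and let every type have a nonconstant number of children of its own type. Then $d_i=\mu(e_i)=i$ for $i\ge1$. The orders $\nu(e_j)=2j$ are distinct, so (A2) holds and $\nu^*(e_j)=2j$. Therefore the error of the estimator of $M_{j,i}$ has exact order $n^{(i-2j-1)/2}$. It tends to zero if and only if $i\le2j$, and for $i\ge2j+2$ it is not even tight.

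We finish with the explicit form of Theorem \ref{thm:cls} in the positively regular case. Let $A=M^\top$ be primitive with $\varrho(A)=1$, and take positive vectors with $Au=u$, $A^\top v=v$ and $v^\top u=1$. Put $\bar V=\sum_{i=1}^pu_i\Cov\xi_i$. Let the columns of $F\in\R^{p\times(p-1)}$ form a basis of the orthogonal complement of $u$, and let $\Gamma_*=\sum_{j\ge0}F^\top A^j\bar V(A^j)^\top F$. This matrix is invertible, for instance, when $\bar V$ is. Denote the blocks of $\wh B_n$ by $\wh b_n$ and $\wh A_n$.

\begin{corollary}\label{cor:primitive}
In this setting assume that $b\ne0$, the second moments are finite, and $\Gamma_*$ is invertible. Let
\[
d\cN=\sqrt{\cY}\,\bar V^{1/2}d\mathcal W,\qquad\cN(0)=0,\qquad\cY(t)=v^\top(bt+\cN(t)),
\]
with a standard Wiener process $\mathcal W$ in $\R^p$, and put
\[
\bar\cY=\int_0^1\cY\,dt,\qquad
\mathcal R=\frac{\int_0^1\cY\,d\cN-\bar\cY\cN(1)}{\int_0^1\cY^2\,dt-\bar\cY^2}.
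\]
Let $G$ be a $p\times(p-1)$ matrix of independent standard normal variables, independent of $\cN$. Then, jointly,
\begin{gather*}
\sqrt n\big(\wh A_n-A\big)\dto\frac{(\int_0^1\cY^2dt)^{1/2}}{\bar\cY}\,\bar V^{1/2}G\,\Gamma_*^{-1/2}F^\top,\qquad
n\big(\wh A_n-A\big)u\dto\mathcal R,\\
n\big(\varrho(\wh A_n)-1\big)\dto v^\top\mathcal R,\qquad
\wh b_n-b\dto\cN(1)-\bar\cY\mathcal R.
\end{gather*}
\end{corollary}

\section{Proofs}

We work on the time interval $[0,1]$ and with generations $k\le n$. The same arguments apply to any bounded interval. The first proposition relates the levels to \eqref{eq:expansion}. The growth rates in it are classical, see \citet{friedland80}, but we include the short argument.

\begin{proposition}\label{prop:structure}
For every type $i$ and all $j,r$ the following hold.
\begin{enumerate}
\item[(a)] $EZ_{k,i}=O(k^{d_i})$ and $e_i^\top C_{d_i,r}z>0$.
\item[(b)] $\mu(S_j^\top e_i)\le d_i$. Moreover, $\mu(C_{j,r}^\top e_i)\le d_i-j$ if $j<d_i$, and $\mu(C_{j,r}^\top e_i)=-\infty$ if $j\ge d_i$.
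\item[(c)] $\nu(e_i)=2d_i$, and \eqref{eq:X explicit} holds if $d_i\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B'$ be the diagonal block of a class. By the Perron--Frobenius theorem, as $s\uparrow1$, all entries of $(I-sB')^{-1}$ have exact order $(1-s)^{-1}$ if the class is critical, and exact order 1 otherwise. Splitting paths at the steps where they change class, we find that $\sum_ks^k(B^k)_{i,l}$ has exact order $(1-s)^{-\kappa(l,i)}$ if $i$ can be reached from $l$. Otherwise it is zero.

On each residue class the nonnegative sequence $(B^k)_{i,l}$ is a polynomial plus an exponentially small term. The nonzero polynomials have positive leading coefficients. So their largest degree is $\kappa(l,i)-1$, and all of them vanish if $\kappa(l,i)=0$. Consequently $(C_{j,r})_{i,l}\ne0$ implies that $i$ can be reached from $l$ and $j+1\le\kappa(l,i)$. Also, $(S_j)_{i,l}\ne0$ implies that $i$ can be reached from $l$.

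Since $B_{0,0}=1$, the sequence $(B^k)_{i,0}$ is nondecreasing. Its $h$ polynomials therefore have the same leading term, of degree $d_i$. Now (a) follows from $EZ_{k,i}=\sum_l(B^k)_{i,l}z_l$, $z_0=1$ and $\kappa(l,i)\le\kappa(0,i)$.

If $V_me_l\ne0$, then $l\ge1$ and there is an arrow from $m$ to $l$. Levels do not decrease along arrows, so $\mu(e_l)\le d_l$, and $\mu(e_0)=-\infty$. If $l\ge1$ and $i$ can be reached from $l$, then concatenation of paths gives
\[
d_l\le d_i,\qquad \kappa(l,i)\le d_i,\qquad d_l+\kappa(l,i)-1\le d_i.
\]
These inequalities and the above description of the nonzero entries prove (b). By (a) and (b), the first term in \eqref{eq:nu} equals $2d_i$ for $c=e_i$, and the others are at most $2d_i$. Finally, the $j$-th term of the sum in \eqref{eq:Phi} vanishes for $c=e_i$ unless $2d_i-2j-1\le d_i-j$, that is, unless $j=d_i-1$.
\end{proof}

Suppressing the dependence on $n$ where possible, put
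\[
\varepsilon_k=L_nU_k,\qquad x_{k,i}=n^{-d_i}Z_{k,i},\qquad\sigma_k=\sum_ix_{k,i},
\]
\[
\Av_r(a_k)(t)=\frac1n\sum_{0\le k<\lfloor nt\rfloor,\ k\equiv r}a_k,\qquad
\cM_r^n=\sqrt n\,\Av_r(\varepsilon_{k+1}).
\]
The symbols $\Phi_r^n,\cX_r^n,\cY_r^n,\Gamma_r^n,\Theta_r^n$ denote the functionals of Section 2 evaluated at $\cM^n$. For two sequences of processes, $\approx$ means that their difference tends to zero in probability, uniformly on $[0,1]$.

\begin{proposition}\label{prop:approx}
\begin{enumerate}
\item[(a)] $E(\varepsilon_{k+1}\varepsilon_{k+1}^\top\mid\cF_k)=\sum_ix_{k,i}W_{i,n}$ with deterministic matrices $W_{i,n}\to W_i$. Moreover, $\|\varepsilon_{k+1}\|^2\le\sigma_kR_{k+1}$, where
\[
E\big(R_{k+1}\mathbf 1_{\{R_{k+1}>a\}}\mid\cF_k\big)\le\phi(a),\qquad a\ge0,
\]
with a bounded deterministic function $\phi$ decreasing to zero.
\item[(b)] The variables $\|\varepsilon_k\|^2$, $1\le k\le n<\infty$, are uniformly integrable.
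\item[(c)] If $c$ is slow with $\nu(c)\ge0$, or $c=e_i$ with $d_i\ge1$, then in probability
\[
\max_{k\le n}\big|n^{-\nu(c)/2}c^\top Z_k-\Phi_k^n[c](k/n)\big|\to0.
\]
\item[(d)] If $d_i=0$, then $\Av_r(Z_{k,i}-e_i^\top C_{0,r}z)\approx0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $V_iP_m=0$ for $m<d_i$. Hence $W_{i,n}:=n^{d_i}L_nV_iL_n\to W_i$. Write $U_{k+1}=\sum_iU_{k+1}^{(i)}$, where $U^{(i)}_{k+1}$ is the sum of the centered offspring vectors of the $Z_{k,i}$ parents of type $i$. Then $P_mU^{(i)}_{k+1}=0$ for $m<d_i$, so $\|L_nU_{k+1}^{(i)}\|\le n^{-d_i/2}\|U_{k+1}^{(i)}\|$. The Cauchy--Schwarz inequality gives the bound in (a) with $R_{k+1}=\sum_i\|U_{k+1}^{(i)}\|^2/Z_{k,i}$, where $0/0=0$. For centered square integrable i.i.d.\ vectors, the squared norms of the partial sums divided by the number of terms are uniformly integrable, because they converge in law and their means equal the mean of the limit. This provides $\phi$.

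Almost surely $U_l$ is orthogonal to $\{\mu=-\infty\}$, so $U_l=\sum_mn^{m/2}P_m\varepsilon_l$. Substituting this and \eqref{eq:expansion} into $Z_k=B^kz+\sum_{l=1}^kB^{k-l}U_l$, we get
\begin{equation}\label{eq:representation}
\begin{split}
c^\top Z_k=c^\top B^kz&+\sum_{j,m,q}n^{(2j+1+m)/2}c^\top C_{j,k-q-1}P_m\int_0^{k/n}\Big(\frac kn-s\Big)^jd\cM_q^n(s)\\
&+\sum_{j<k}\sum_mn^{m/2}c^\top S_jP_m\varepsilon_{k-j}.
\end{split}
\end{equation}
Recall that $P_mc'=0$ for $m>\mu(c')$. Thus in the first sum only terms with $2j+1+m\le\nu(c)$ are nonzero, and those with equality are the terms of \eqref{eq:Phi}. The last sum vanishes for slow $c$, and for $c=e_i$ it is bounded by $Kn^{d_i/2}\sum_{j<k}\alpha^j\|\varepsilon_{k-j}\|$.

By (a) and Proposition \ref{prop:structure}, $E\|\varepsilon_k\|^2\le K$. By Doob's inequality $\sup_t\|\cM_q^n(t)\|$ is bounded in $L^2$. Hence \eqref{eq:representation} with $c=e_i$ gives $E\sigma_k^2\le K$. Therefore
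\[
E\big(\|\varepsilon_{k+1}\|^2\mathbf 1_{\{\|\varepsilon_{k+1}\|>a\}}\big)\le\phi(a)E\sigma_k+\phi(0)E\big(\sigma_k\mathbf 1_{\{\sigma_k>a\}}\big)\le K\big(\phi(a)+1/a\big),
\]
which proves (b). In particular, $n^{-1/2}\max_{k\le n}\|\varepsilon_k\|\to0$ in probability, and (c) follows from \eqref{eq:representation}.

If $d_i=0$, then \eqref{eq:representation} reads $Z_{k,i}=e_i^\top C_{0,k}z+e_i^\top S_kz+\sum_{j<k}e_i^\top S_jP_0\varepsilon_{k-j}$. By Doob's inequality the $j$-th term of the sum contributes $O(\alpha^jn^{-1/2})$ in $L^2$ to the supremum of the average. This gives (d).
\end{proof}

Uniqueness is proved by the moment method for polynomial diffusions; compare \citet{filipovic16}.

\begin{proposition}\label{prop:unique}
\begin{enumerate}
\item[(a)] Any two solutions of the limit equation have the same law, and they have finite moments of all orders.
\item[(b)] Let $\cM$ be a solution, and let $\cN$ be a vector valued continuous local martingale in the same filtration. Assume that $\cN(0)=0$, $\langle\cN,\cM\rangle=0$, and $\langle\cN\rangle(1)$ is a measurable function of $\cM$. Then, given $\cM$, the vector $\cN(1)$ is centered Gaussian with covariance $\langle\cN\rangle(1)$.
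\end{enumerate}
\end{proposition}

\begin{proof}
Collect $t^j$ and $\int_0^t(t-s)^jd\cM_q(s)$, for $0\le j\le p$ and all $q$, into a vector $\Xi(t)$. This is a continuous semimartingale with $\|\Xi(0)\|=1$, whose drift and diffusion matrix are fixed linear functions of $\Xi$. By It\^o's formula the drift of $\|\Xi\|^{2m}$ is at most
\[
Km\|\Xi\|^{2m}+Km^2\|\Xi\|^{2m-1}\le2Km\big(\|\Xi\|^{2m}+m^{2m}\big),
\]
with $K$ independent of $m$. Stopping, Gronwall's lemma and Fatou's lemma give $E\|\Xi(t)\|^{2m}\le(1+m^{2m})e^{2Kmt}$. So $\|\Xi(t)\|$ has a finite exponential moment.

The generator $\mathcal L$ of $\Xi$ maps the polynomials of degree at most $m$ into themselves. By the moment bound, $f(\Xi)-\int\mathcal Lf(\Xi)\,ds$ is a martingale for every polynomial $f$. Solving a finite linear system of differential equations, we see that the conditional mean of $f(\Xi(t))$ given the past up to time $s$ is $(e^{(t-s)\mathcal L}f)(\Xi(s))$. This determines all mixed moments of $\Xi$ at finitely many times, and with the exponential moments it proves (a).

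For (b), fix a vector $\theta$ and stop $\theta^\top\cN$ when its bracket reaches a level $a$. The stochastic exponential of the stopped process at time 1 is a probability density. By Girsanov's theorem and orthogonality, $\cM$ is still a solution under the new measure. By (a) its law is unchanged, so the density has conditional mean 1 given $\cM$. On the event $\{\theta^\top\langle\cN\rangle(1)\theta<a\}$, which is determined by $\cM$, this says that
\[
E\big(e^{\theta^\top\cN(1)}\mid\cM\big)=e^{\theta^\top\langle\cN\rangle(1)\theta/2}.
\]
Letting $a\to\infty$ completes the proof.
\end{proof}

We will use the following standard fact twice. A sequence of processes is \textit{C-tight} if it is tight and all its limit points are continuous.

\begin{itemize}
\item[(F)] Let $\cN^n(t)=\sum_{1\le k\le nt}\Delta_{n,k}$ be locally square integrable martingales. Assume that the predictable brackets $\langle\cN^n\rangle$ are C-tight, and that for each $\delta>0$ the Lindeberg sum $\sum_{k\le n}E(\|\Delta_{n,k}\|^2\mathbf 1_{\{\|\Delta_{n,k}\|>\delta\}}\mid\cF_{k-1})$ tends to zero in probability. Then $(\cN^n,\langle\cN^n\rangle)$ is C-tight, and every limit point consists of a continuous local martingale and its bracket.
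\end{itemize}
Indeed, by Lenglart's inequality we may truncate the increments at a level tending slowly to zero and recenter them. After this the predictable and the optional brackets differ by $o_P(1)$, and Theorem VI.4.13, Proposition IX.1.17 and Corollary VI.6.29 of \citet{jacod03} apply.

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
We have $\langle\cM_r^n,\cM_q^n\rangle=\delta_{r,q}\sum_iW_{i,n}\Av_r(x_{k,i})$. By Proposition \ref{prop:approx}(c), $\max_{k\le n}x_{k,i}=O_P(1)$ if $d_i\ge1$. Together with part (d), this shows that the brackets are C-tight. The Lindeberg condition follows from part (b). So (F) applies and $\cM^n$ is C-tight. By parts (c) and (d) and the continuity of $\Phi_r$, every limit point satisfies \eqref{eq:limit}. Proposition \ref{prop:unique} now gives $\cM^n\dto\cM$. The remaining statements follow from Propositions \ref{prop:approx}(c) and \ref{prop:structure}(c).
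\end{proof}

The next proposition shows that the norming $T_n$ is correct: no direction is lost in the limit.

\begin{proposition}\label{prop:positive}
Almost surely the set $\cT=\{t>0:\cX_{r,i}(t)>0\text{ for all }r,i\}$ is open and dense. If statement (iv) of Theorem \ref{thm:existence} holds, then almost surely $\cG(t)$ is positive definite for all $t>0$.
\end{proposition}

\begin{proof}
If $d_i=0$, then $\cX_{r,i}$ is a positive constant. Let $d_i\ge1$. By Theorem \ref{thm:scaling}, $\cX_{r,i}(t)$ has the law of $t^{d_i}\cX_{r,i}(1)$, and $E\cX_{r,i}(1)=e_i^\top C_{d_i,r}z>0$. So $P(\cX_{r,i}(t)>0)$ is positive and does not depend on $t>0$.

Consider the event that $\cX_{r,i}$ vanishes on some interval $[0,\delta]$. It belongs to the germ $\sigma$-field at time $0$. If it had positive probability, then $\cM$ conditioned on it would be a solution, and by uniqueness the event would have probability 1. Then $P(\cX_{r,i}(t)>0)\to0$ as $t\downarrow0$, a contradiction. Hence $\int_0^\delta\cX_{r,i}\,dt>0$ almost surely for every $\delta>0$.

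Fix $s>0$. The immigrants arriving after generation $h\lfloor ns/h\rfloor$ and their descendants form a subpopulation which is a copy of the process started from $X_0=0$. Apply Theorem \ref{thm:scaling} to both processes. It follows that $\int_s^{s+\delta}\cX_{r,i}\,dt$ is stochastically at least as large as the integral over $[0,\delta]$ belonging to $X_0=0$, so it is almost surely positive. Taking rational $s$ and $\delta$, we see that each open set $\{\cX_{r,i}>0\}$ is dense, and so is their finite intersection.

Next, if all components of $x$ are positive, then $\Sigma(x)$ is positive definite on the range of $\sum_mP_m$. Indeed, $c^\top\Sigma(x)c=0$ implies $V_iP_mc=0$ for $d_i=m$. The same equation holds for $d_i>m$ by definition. So $\mu(P_mc)<m$, which forces $P_mc=0$.

Since $\cG$ is block diagonal, we treat its blocks separately. For a coefficient vector $\theta$ belonging to one block, put $c^{(m)}=\sum_{a:\nu_a=m}\theta_af_a$ for $m\ge0$. Then $\nu(c^{(m)})\le m$, and by \eqref{eq:adapted} we have $\theta=0$ as soon as $\nu(c^{(m)})<m$ for every $m$.

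Suppose that $\theta^\top\Gamma_r(s)\theta=0$ for some $s\in\cT$. Then $H_j^\top\theta=\sum_mP_mS_j^\top c^{(m)}=0$ for all $j$. The terms are orthogonal, so each vanishes. Hence $\mu(S_j^\top c^{(m)})<m$ for all $j$, and $\theta=0$. This settles the fast block.

For the slow block it is enough to consider a fixed $t$. Take partitions of $[0,t]$ with mesh tending to zero along which the matrix of quadratic covariations of $\cM$ converges almost surely. On this event the quadratic variations of all linear combinations converge simultaneously, so we can argue path by path. Suppose that $\theta^\top\cY_r=0$ on $[0,t]$ for all $r$. By \eqref{eq:Phi},
\[
\theta^\top\cY_r(\tau)=\sum_{m\text{ even}}\tau^{m/2}(c^{(m)})^\top C_{m/2,r}z+\sum_{j,q}w_{j,r-q-1}^\top\int_0^\tau(\tau-s)^jd\cM_q(s),
\]
where $w_{j,r}=\sum_{m>2j}P_{m-2j-1}C_{j,r}^\top c^{(m)}$. If some $w_{j,r}$ is nonzero, take the least such $j$ and differentiate $j$ times. We find that $\sum_qw_{j,r-q-1}^\top\cM_q$ is continuously differentiable on $[0,t]$. But its quadratic variation is
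\[
\frac1h\sum_q\int_0^tw_{j,r-q-1}^\top\Sigma(\cX_q)w_{j,r-q-1}\,ds>0.
\]
Hence all $w_{j,r}$ vanish, and then so does the polynomial part. Different values of $m$ contribute orthogonal terms to $w_{j,r}$ and different powers of $\tau$. Therefore $P_{m-2j-1}C_{j,r}^\top c^{(m)}=0$ for all $r$ and $j<m/2$, and $(c^{(m)})^\top C_{m/2,r}z=0$ for even $m$. By \eqref{eq:nu} this gives $\nu(c^{(m)})<m$, so $\theta=0$.
\end{proof}

The fast regressors do not converge as processes, so they have to be averaged.

\begin{proposition}\label{prop:average}
Assume statement (iv) of Theorem \ref{thm:existence}. Let $i$ be a type, and if $i\ge1$ and $d_i=0$, assume (A3) as well. Then, for every $r$,
\begin{align}
\Av_r(x_{k,i}T_nZ_k)(t)&\approx\frac1h\int_0^t\begin{bmatrix}\cX_{r,i}^n\cY_r^n\\g_i\end{bmatrix}ds,\label{eq:av1}\\
\Av_r(x_{k,i}T_nZ_kZ_k^\top T_n^\top)(t)&\approx\frac1h\int_0^t\bigg(\cX_{r,i}^n\Theta_r^n+\begin{bmatrix}0&\cY_r^ng_i^\top\\g_i(\cY_r^n)^\top&\Psi_i\end{bmatrix}\bigg)ds.\label{eq:av2}
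\end{align}
\end{proposition}

\begin{proof}
Let $Y_k$ and $D_k$ be the slow and the fast part of $T_nZ_k$. Thus $D_k=T_n^{\rm f}Z_k$, where $T_n^{\rm f}$ consists of the fast rows of $T_n$. These matrices converge to a matrix $T_\infty^{\rm f}$, whose rows are $f_a^\top$ if $\nu_a=0$ and zero otherwise. Split $U_k=U_k'+U_k''$ with $U_k'=\sum_{d_l=0}U_k^{(l)}$. Then $D_k=T_n^{\rm f}N_k+D_k''$, where
\[
N_k=S_kz+\sum_{j<k}S_jU'_{k-j},\qquad D_k''=T_n^{\rm f}\sum_{j<k}S_jU''_{k-j}.
\]

\textit{Step 1: the noise of level 0.} Every parent of a member of level 0 has level 0. So the types $l\ge1$ of level 0, if there are any, form a subcritical Galton--Watson process with immigration. By Theorems 1, 2 and 4 of \citet{szucs14}, it converges in total variation from every state to a unique stationary distribution. This distribution has a finite moment of order 2, or of order 3, if the offspring and immigration vectors do; see also \citet{kevei21}.

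Let $((\wt Z_{k,l})_{d_l=0},\wt U_k)$, $k\in\Z$, be a stationary version of the Markov chain $((Z_{k,l})_{d_l=0},U_k')$. We construct it from an independent past and, for $k\ge1$, from the same offspring and immigration vectors as the original process. It is mixing, so the ergodic theorem holds along every residue class. For the types $l\ge1$, the vector of the differences $E|Z_{k,l}-\wt Z_{k,l}|$ is at most the subcritical block of $B$ times the previous such vector. So it decays geometrically. Hence almost surely $Z_{k,l}=\wt Z_{k,l}$ and $U_k'=\wt U_k$ for all large $k$, and $E\wt Z_{k,l}=e_l^\top C_{0,r}z=\cX_{r,l}$.

Put $\wt N_k=\sum_{j\ge0}S_j\wt U_{k-j}$ and $\wt D_k=T_\infty^{\rm f}\wt N_k$. These sequences are stationary and centered, and $N_k-\wt N_k\to0$ almost surely. If $f_a$ is fast and $\nu_a=0$, then $f_a^\top S_jU_k''=0$, so $f_a^\top Z_k=f_a^\top N_k$. This proves the convergence in law stated before Theorem \ref{thm:cls}, and identifies the limit. For such $a$ we also have $V_lS_j^\top f_a=V_lP_0S_j^\top f_a$, whence $E\wt D\wt D^\top=\sum_jH_j\Sigma_0H_j^\top$. Therefore
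\[
\Gamma_r^n=E\wt D\wt D^\top+\Gamma_r'',\qquad
\Gamma_r'':=\sum_{j\ge0}\sum_{d_l\ge1}\cX^n_{r-j-1,l}H_jW_lH_j^\top.
\]

\textit{Step 2: the noise of positive level.} Let $\cH$ be generated by the stationary sequence and by all $\zeta_l(k,m)$ with $d_l=0$. Let $(a_k)$ be an $\cH$-measurable real sequence such that $n^{-1}\sum_{k<n}|a_k|$ converges almost surely to a finite limit. We claim that
\begin{equation}\label{eq:claim}
\Av_r(a_kD_k'')\approx0,\qquad\Av_r\big(a_k(D_k''D_k''^\top-\Gamma_r''(k/n))\big)\approx0.
\end{equation}
We have $D_k''=\sum_jH_{j,n}\varepsilon''_{k-j}$, where $\varepsilon_k''=L_nU_k''$ for $k\ge1$ and $\varepsilon''_k=0$ otherwise. The rows of $H_{j,n}$ are $\sum_{m\le\nu_a}n^{(m-\nu_a)/2}f_a^\top S_jP_m$, so $H_{j,n}\to H_j$ and $\|H_{j,n}\|\le K\alpha^j$.

Multiply $\varepsilon_{k+1}''$ by the indicator of $\{\sum_{d_l\ge1}x_{k,l}\le K_0\}$. For large $K_0$ all these indicators equal 1 outside an event of arbitrarily small probability, uniformly in $n$. Now condition on $\cH$. The modified $\varepsilon_k''$ are martingale differences, and by the proof of Proposition \ref{prop:approx}(a) their squared norms are uniformly integrable with a deterministic modulus. Omitting the terms $j>J$ from $D_k''$ changes the averages by at most $K\alpha^Jn^{-1}\sum_{k<n}|a_k|$ in conditional $L^1$, uniformly in $t$. The corresponding tail of $\Gamma_r''$ is $O_P(\alpha^{2J})$. So it is enough to treat finitely many $j$.

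Fix $j\ne j'$. As a sequence in $k$, each entry $\Delta_k$ of
\[
\varepsilon''_{k-j},\qquad\varepsilon''_{k-j}\varepsilon''^\top_{k-j'},\qquad
\varepsilon''_{k-j}\varepsilon''^\top_{k-j}-E\big(\varepsilon''_{k-j}\varepsilon''^\top_{k-j}\mid\cH\vee\cF_{k-j-1}\big)
\]
is a uniformly integrable martingale difference sequence. This implies $\Av_r(a_k\Delta_k)\approx0$. Indeed, truncate $\Delta_k$ at a high level and recenter it. The bounded part is negligible by Doob's inequality, because $\max_{k<n}|a_k|=o(n)$ and hence $n^{-2}\sum_{k<n}a_k^2\to0$. The remainder is small in conditional $L^1$ by uniform integrability.

On the event where all indicators equal 1, the conditional covariance above is $\sum_{d_l\ge1}x_{k-j-1,l}W_{l,n}$ for $k>j$. By Proposition \ref{prop:approx}(c) and C-tightness it is uniformly close to $\sum_{d_l\ge1}\cX^n_{k-j-1,l}(k/n)W_l$. The terms with $k\le j$ are negligible. This proves \eqref{eq:claim}.

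\textit{Step 3: combining the two parts.} Let $d_i=0$. The variable $\wt Z_{k,i}(1+\|\wt N_k\|^2)$ is integrable. For $i=0$ this needs only second moments. For $i\ge1$ it follows from H\"older's inequality, since (A3) and Minkowski's inequality put $\wt U_k$ and $\wt N_k$ in $L^3$. By Step 1 and the ergodic theorem,
\[
\frac1n\sum_{k<n}Z_{k,i}\|T_n^{\rm f}N_k-\wt D_k\|^2\to0\quad\text{almost surely.}
\]
By the ergodic theorem and \eqref{eq:claim}, $n^{-1}\sum_{k<n}Z_{k,i}(1+\|\wt D_k\|^2+\|D_k''\|^2)=O_P(1)$. So the Cauchy--Schwarz inequality lets us replace $D_k$ by $\wt D_k+D_k''$ in the averages below. Apply \eqref{eq:claim} with $a_k=Z_{k,i}$ and with the components of $Z_{k,i}\wt D_k$, and apply the ergodic theorem to the terms without $D_k''$. We obtain
\begin{equation}\label{eq:basic}
\begin{gathered}
\Av_r(Z_{k,i}-E\wt Z_i)\approx0,\qquad\Av_r(Z_{k,i}D_k-g_i)\approx0,\\
\Av_r\big(Z_{k,i}(D_kD_k^\top-\Gamma_r^n(k/n))-\Psi_i\big)\approx0.
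\end{gathered}
\end{equation}
In each case the average of the norms of the summands is $O_P(1)$.

Such relations remain true if the $k$-th summand is multiplied by $\psi_n(k/n)$, where $\psi_n$ is C-tight. To see this, approximate $\psi_n$ uniformly by a step function on a fine grid that does not depend on $n$. The same approximation gives $\Av_r(\psi_n(k/n))(t)\approx h^{-1}\int_0^t\psi_n\,ds$. Along a residue class, $\Gamma_r^n(k/n)$ is such a factor. So are $Y_k$ and $x_{k,l}$ for $d_l\ge1$, up to uniformly small errors, by Proposition \ref{prop:approx}(c). Hence \eqref{eq:basic} gives \eqref{eq:av1} and \eqref{eq:av2} for the types of level 0, and its case $i=0$ gives them for the types of positive level.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Clearly (i) implies (ii). A pair $(\lambda,c)$ as in (iii) gives $c^\top Z_k=\lambda^kc^\top z=0$ for all $k\ge1$. The real or the imaginary part of $c$ then defines a proper affine subspace containing every $X_k$, $k\geq 1$. So (ii) implies (iii).

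Suppose that (iv) fails. By the uniqueness of the expansion \eqref{eq:expansion},
\[
\{\nu=-\infty\}=\big\{c:V_i(B^k)^\top c=0\text{ for all }i,k,\ \text{ and }c^\top B^kz\to0\big\}.
\]
This nontrivial subspace is invariant under $B^\top$. So its complexification contains a vector $c\ne0$ with $B^\top c=\lambda c$. From $V_ic=0$ we get $c^\top\zeta_i=\lambda c_i$ almost surely, and we have $\lambda^kc^\top z\to0$. If $|\lambda|=1$, then $c^\top z=0$ and (iii) fails.

If $|\lambda|<1$, we show that $\lambda=0$ by an argument going back to Kronecker. The vector $c$ solves the linear equations $c^\top y=\lambda c_i$, where $i$ is a type and $y\in\Z_+^{p+1}$ lies in the support of $\zeta_i$. Choosing one $y$ for each $i$ shows that $\lambda$ is an eigenvalue of an integer matrix, so it is an algebraic integer. The whole system has a nonzero solution over $\mathbb Q(\lambda)$. Hence it also has one when $\lambda$ is replaced by any algebraic conjugate $\lambda'$. Taking expectations, we see that $\lambda'$ is an eigenvalue of $B$, so $|\lambda'|\le1$. The product of all conjugates is thus an integer of modulus less than 1. Hence $\lambda=0$, and again (iii) fails.

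Finally, assume (iv). By \eqref{eq:av2} with $i=0$, the matrix $n^{-1}\sum_{k<n}T_nZ_kZ_k^\top T_n^\top$ converges in law to $\cG(1)$, which is positive definite by Proposition \ref{prop:positive}. The term $k=0$ is negligible because $T_n$ is bounded. So the matrix in (i) is invertible with probability tending to 1. Its rank is nondecreasing in $n$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cls}]
Consider the locally square integrable martingale
\[
\cS^n(t)=n^{-1/2}\sum_{k<\lfloor nt\rfloor}\varepsilon_{k+1}(T_nZ_k)^\top,
\]
and put $\cG_i^n=\sum_r\Av_r(x_{k,i}T_nZ_kZ_k^\top T_n^\top)$. Then
\[
\langle\cS^n\rangle=\sum_iW_{i,n}\otimes\cG_i^n,\qquad
\langle\cS^n,\cM_r^n\rangle=\sum_iW_{i,n}\otimes\Av_r(x_{k,i}T_nZ_k).
\]
By Proposition \ref{prop:average} these processes converge, jointly with $\cM^n$, to continuous processes that are functions of $\cM$. Denote the limit of $\cG_i^n$ by $\cG_i$. Note that $\cG_0=\cG$.

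Put $\chi_k=\sigma_k\|T_nZ_k\|^2$. The process $n^{-1}\sum_{k<\lfloor nt\rfloor}\chi_k$ is the trace of $\sum_i\cG_i^n(t)$, so it is C-tight. In particular, its largest jump $\chi^*=n^{-1}\max_{k<n}\chi_k$ tends to zero in probability. By Proposition \ref{prop:approx}(a) the Lindeberg sum of $\cS^n$ is at most
\[
\phi(\delta^2/\chi^*)\,\frac1n\sum_{k<n}\chi_k,
\]
which tends to zero in probability. Hence (F) applies to $(\cM^n,\cS^n)$.

Let $(\cM,\cS)$ be a limit point, and write $\cS(t)=[\,\cI(t)\ \ \cQ(t)\,]$ according to the slow and fast columns. By \eqref{eq:av1} and \eqref{eq:av2},
\begin{align*}
\langle\cI\rangle(t)&=\frac1h\sum_r\int_0^t\Sigma(\cX_r)\otimes\cY_r\cY_r^\top ds,&
\langle\cI,\cM_r\rangle(t)&=\frac1h\int_0^t\Sigma(\cX_r)\otimes\cY_r\,ds,\\
\langle\cQ\rangle(t)&=\frac1h\sum_r\int_0^t\Sigma(\cX_r)\otimes\Gamma_r\,ds+t\Psi,&
\langle\cQ,\cM_r\rangle(t)&=\frac th\Lambda.
\end{align*}
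By the first line and \eqref{eq:limit}, the local martingale $\cI-\sum_r\int d\cM_r\,\cY_r^\top$ has zero bracket, so it vanishes.

We have $P_0\Sigma(\cX_r)=\Sigma_0$, and $\Sigma_0$ is positive definite on the range of $P_0$. Hence $\Lambda\Sigma_0^+\Sigma(\cX_r)=\Lambda P_0=\Lambda$. By the second line, $\cN=\cQ-\Lambda\Sigma_0^+\sum_r\cM_r$ is therefore orthogonal to $\cM$. Its bracket is $\langle\cQ\rangle(t)-t\Lambda\Sigma_0^+\Lambda^\top$, which is a function of $\cM$. Proposition \ref{prop:unique}(b) gives the stated conditional law of $\cQ(1)$.

Thus the law of $(\cM,\cS(1))$ is the same for every limit point, and \eqref{eq:joint} follows. Finally, $\sqrt nL_n(\wh B_n-B)T_n^{-1}=\cS^n(1)\cG_0^n(1)^{-1}$. Proposition \ref{prop:positive} and the continuous mapping theorem complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
Put $\gamma=(1+\nu^*(y)-\mu(c))/2$ and $\bar c=P_{\mu(c)}c$. By \eqref{eq:adapted}, $\nu^*(y)=\min\{\nu_a:f_a^\top y\ne0\}$. So $n^{\nu^*(y)/2}T_ny$ converges to a vector $\bar y\ne0$. Also, $c^\top U_k=\sum_{m\le\mu(c)}n^{m/2}c^\top P_m\varepsilon_k$. Hence, for $0<t\le1$ and along a subsequence as in the previous proof,
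\[
n^\gamma c^\top\big(\wh B_{\lfloor nt\rfloor}-B\big)y\dto\mathcal E(t):=\bar c^\top\cS(t)w(t),\qquad w(t):=\cG(t)^{-1}\bar y.
\]
For $t=1$ the whole sequence converges, by Theorem \ref{thm:cls}. It follows that $\mathcal E(t)$ has the same law as $t^{-\gamma}\mathcal E(1)$.

Assume that $\mu(c)\ge1$ or $V_0c\ne0$. Then there is a type $i$ with $d_i=\mu(c)$ and $V_ic\ne0$, such that $d_i\ge1$ or $i=0$. For this type $\bar c^\top W_i\bar c=c^\top V_ic>0$, and by \eqref{eq:av2} we have $d\cG_i=h^{-1}\sum_r\cX_{r,i}\Theta_r\,dt$.

Suppose that $\mathcal E(1)$ is almost surely constant. Then the continuous process $\mathcal E$ is a deterministic multiple of $t^{-\gamma}$, so its quadratic variation on every interval $[t_0,1]$, $t_0>0$, is zero. Since $w$ is adapted and continuously differentiable, this quadratic variation equals
\[
\sum_l\bar c^\top W_l\bar c\int_{t_0}^1w^\top(d\cG_l)\,w.
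\]
Each $\cG_l$ is a limit of processes that are nondecreasing in the positive semidefinite order, so all terms are nonnegative. The term $l=i$ gives $\cX_{r,i}\,w^\top\Theta_rw=0$ on $(0,1]$ for every $r$. As $\cT$ is dense and $\Theta_r$ is continuous and positive semidefinite, $\Theta_rw=0$ on $(0,1]$. Hence $w'=-\cG^{-1}\cG'w=0$, and $w$ is constant in time. But then $\bar y=\cG(t)w\to0$ as $t\downarrow0$, a contradiction.

If $\mu(c)\le\nu^*(y)$, then $\gamma>0$ and the estimator is consistent. Otherwise $\gamma\le0$ and $\mu(c)\ge1$. Then the limit is not constant, so the error does not tend to zero in probability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:primitive}]
All types $i\ge1$ have level 1, so (A3) is void, and we can take $h=1$. With $A_k=A^k-uv^\top$ and $\bar m=\sum_{k\ge0}A_kb$, the matrices in \eqref{eq:expansion} are
\[
C_0=\Pi=\begin{bmatrix}1&0\\\bar m&uv^\top\end{bmatrix},\qquad
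C_1=\begin{bmatrix}0&0\\uv^\top b&0\end{bmatrix},\qquad
S_k=\begin{bmatrix}0&0\\-A_k\bar m&A_k\end{bmatrix}.
\]
The slow vectors are spanned by $e_0$ and $(0,v^\top)^\top$, which have orders $0$ and $2$. The fast vectors are $(-c^\top\bar m,c^\top)^\top$ with $c^\top u=0$. Since $\Gamma_*$ is invertible, all nonzero fast vectors have order 1. So (A2) holds, and we can choose the blocks of $T_nZ_k$ to be
\[
1,\qquad n^{-1}v^\top X_k,\qquad n^{-1/2}F^\top(X_k-\bar m).
\]
Omit the $0$-th coordinate of the noise, which is zero. Then $P_1$ is the projection onto the range of $\bar V$. With $\cN=P_1\cM$, formula \eqref{eq:X explicit} gives $\cX_i=u_i\cY$ for $i\ge1$. Hence $d\langle\cN\rangle=\cY\bar V\,dt$ and $\Gamma=\cY\,\Gamma_*$.

Write the last $p$ rows of $(\wh B_n-B)T_n^{-1}$ as $[\,\Delta_n^0\ \ \Delta_n^1\ \ \Delta_n^2\,]$. Since $n^{-1/2}U_k=(P_1+n^{-1/2}P_0)\varepsilon_k$, Theorem \ref{thm:cls} shows that these three blocks converge jointly in law to
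\[
\cN(1)-\bar\cY\mathcal R,\qquad\mathcal R,\qquad
\bar\cY^{-1}\Big(\int_0^1\cY^2dt\Big)^{1/2}\bar V^{1/2}G\,\Gamma_*^{-1/2}.
\]
The statements on $\wh A_n$ and $\wh b_n$ follow from
\[
\wh A_n-A=n^{-1}\Delta_n^1v^\top+n^{-1/2}\Delta_n^2F^\top,\qquad
\wh b_n-b=\Delta_n^0-n^{-1/2}\Delta_n^2F^\top\bar m.
\]
In particular $\wh A_n\to A$ in probability. So, with probability tending to 1, $\varrho(\wh A_n)$ is a simple eigenvalue of $\wh A_n$. Its left eigenvector $\wh v_n$, normalized by $\wh v_n^\top u=1$, tends to $v$ in probability. The identity $\varrho(\wh A_n)-1=\wh v_n^\top(\wh A_n-A)u$ gives the remaining statement.
\end{proof}

\end{document}
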